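\documentclass{article}

\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{observation}[thm]{Observation}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:} }{\hfill$\Box$\par\medskip}

\begin{document}

\title{Manufacturing Paperclips Is Strongly NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of straightening a planar wire without
collisions, one joint at a time, when each joint must be opened in a
single operation. Arkin, Fekete, and Mitchell proved that this problem
is weakly NP-complete, and asked whether it is strongly NP-complete or
solvable in pseudo-polynomial time.

We show that it is strongly NP-complete, even for rectilinear wires.
The same holds for a rectangular metal sheet with parallel right-angle
bends. For wires with $n$ joints and polynomial length, it is even
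NP-hard to tell whether all joints can be opened or at most
$n^{\varepsilon}$ of them. Under the Exponential Time Hypothesis, the
optimal running time for such wires is $2^{\Theta(n)}$.

If a joint may be bent any number of times, but only in steps of a right
angle, we show that deciding whether the wire can be straightened is
strongly PSPACE-complete.
\end{abstract}

\section{Introduction}

A wire-forming machine makes a part by bending a straight wire at one
point after another. Anyone who programs such a machine faces the
following question: {\em Given a simple polygonal chain $P$ in the plane,
can its bends be made in some order, each in one stroke, so that the wire
never runs into itself?} By reversing time, we may instead ask for an
order in which to straighten the joints of $P$. This is the {\sc Wire Bend
Sequencing} problem of Arkin, Fekete, and Mitchell~\cite{afm}.

The main theorem of~\cite{afm} says that the problem is NP-complete, even
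for rectilinear chains. Its proof is a reduction from {\sc Partition}, and
it needs edge lengths that are exponential in the number of joints. It
therefore leaves room for an efficient algorithm on parts that are drawn
on a grid of moderate size. Whether such a pseudo-polynomial algorithm
exists is the first open problem listed in~\cite{afm}. We show that it
does not, unless P${}={}$NP.

\subsection{Motivation and Related Work}

When the joints can move freely, there is nothing to decide. Connelly,
Demaine, and Rote~\cite{cdr} and Streinu~\cite{streinu} showed that every
planar chain that does not touch itself can be straightened, and finitely
many single-joint bends suffice~\cite[Theorem~3.2]{afm}. Unrestricted
reconfiguration becomes PSPACE-complete for trees in the plane and for
chains in space, as shown by Alt, Knauer, Rote, and
Whitesides~\cite{akrw}. Our instances are open planar chains without
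obstacles or degeneracies, so their difficulty comes entirely from the
operations that the machine can perform.

Gaps between weak and strong hardness have been closed for other folding
problems. Demaine, Ito, Lynch, and Uehara~\cite{dilu} did so for the
existence of a planar embedding of a closed orthogonal chain with fixed
angles, a question that involves no motion. For simple folds of paper,
weak hardness is due to Arkin et al.~\cite{map}, and strong hardness to
Akitaya, Demaine, and Ku~\cite{adk}. These two results concern flat folds
of sheets with creases in more than one direction, and they do not apply
to wires. For {\sc Wire Bend Sequencing} we know of no improvement
on~\cite{afm}.

Several ideas in our proof come from earlier work. A doubled frame that
stays rigid until a key is released appears in~\cite{afm}. Storing numbers
in a staircase, and checking it repeatedly by means of a long bar and a
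cage, is the plan of the reduction in~\cite{adk}. The number problem that
we encode is, in its one-way form, essentially scheduling with forbidden
start times, which Billaut and Sourd~\cite{bs} proved strongly
NP-complete. We need a reduction of linear size and give one, in the
spirit of the reduction for paths with forbidden pairs~\cite{gmo}. For the
two-way form we start from the constraint logic of Hearn and
Demaine~\cite{hd}, and we borrow the splitting and merging of summands from
the work of Cardinal et al.~\cite{cdehw} on subset sum reconfiguration.

\subsection{Summary of Results}

All of our lower bounds hold for rectilinear chains that do not touch
themselves and whose coordinates are integers bounded by a polynomial in
the number $n$ of joints.

\begin{description}
\item[(1)] {\sc Wire Bend Sequencing} is strongly NP-complete
(Theorem~\ref{th:complete}). So is {\sc Sheet Metal Bend Sequencing} for a
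rectangular sheet with parallel right-angle bends
(Corollary~\ref{cor:sheet}).

\item[(2)] For every $\varepsilon>0$, it is NP-hard to approximate the
largest number of joints that can be straightened within a factor of
$n^{1-\varepsilon}$ (Corollary~\ref{cor:gap}).

\item[(3)] If joints can be bent repeatedly, in steps of a right angle,
then straightening is strongly PSPACE-complete (Theorem~\ref{th:pspace}).

\item[(4)] Under the Exponential Time Hypothesis, dynamic programming over
the $2^n$ sets of joints is optimal for {\sc Wire Bend Sequencing}, up to
a constant factor in the exponent (Theorem~\ref{th:eth}).
\end{description}

\section{Preliminaries}

We follow the terminology of~\cite{afm}. A chain
$P=(b_0,b_1,\ldots,b_{n+1})$ has {\em joints} $b_1,\ldots,b_n$, and its
edges are directed away from $b_0$. It is {\em strongly simple} if its
edges are disjoint except for the common endpoints of consecutive edges.
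Our chains are rectilinear and have integer vertices, so each edge points
north, east, south, or west. A joint is {\em left}, {\em straight}, or
{\em right}, according to the way the chain turns there. No joint of an
input chain is straight.

A joint $p=(p_x,p_y)$ divides the chain into a {\em head}, which contains
$b_0$, and a {\em tail}. A {\em quarter turn} at $p$ keeps the head fixed
and rotates the tail continuously about $p$ through the angle $\pi/2$. A
counterclockwise quarter turn changes a right joint into a straight one,
or a straight joint into a left one. A clockwise quarter turn does the
reverse. There is no counterclockwise turn at a left joint and no
clockwise turn at a right joint. A quarter turn that makes its joint
straight is a {\em complete bend}. A quarter turn is {\em feasible} if the
chain is strongly simple throughout the motion.

{\sc Wire Bend Sequencing} asks whether all joints of $P$ can be made
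straight by a sequence of feasible complete bends. {\sc Quarter-Turn
Straightening} asks the same for a sequence of feasible quarter turns at
the joints of $P$.

In~\cite{afm} a chain may touch itself as long as it does not cross
itself. Our lower bounds hold under that convention as well. Every motion
that we use keeps the chain strongly simple, and every motion that we rule
out makes two edges {\em cross}, meaning that they are not parallel and
share a point interior to both. Some crossings are visible in the final
position of a turn. The others are found as follows.

\begin{observation}
\label{ob:circle}
Consider a quarter turn at $p$. Let $u$ be interior to an edge of the
tail, and let $v$ be interior to an edge of the head. If the rotation
carries $u$ to $v$ at an angle strictly between $0$ and $\pi/2$, then the
two edges cross at that moment.
\end{observation}

Indeed, at that moment exactly one of the two edges is axis-parallel.

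The feasibility of a quarter turn can be tested in polynomial time; see
\cite[Lemma~4.2]{afm}. This is also true in the bit model, since a
collision of two given edges is expressed by a system of polynomial
inequalities with a constant number of variables, constraints, and degree.
Hence {\sc Wire Bend Sequencing} is in NP for our chains. Since a
configuration is described by the states of the $n$ joints, {\sc
Quarter-Turn Straightening} is in PSPACE by Savitch's theorem.

\section{Hardness Results}

\subsection{Complete Bends}

We begin with our main result.

\begin{thm}
\label{th:complete}
{\sc Wire Bend Sequencing} is strongly NP-complete for rectilinear chains.
More precisely, it is NP-complete for strongly simple rectilinear chains
with $n$ joints and integer coordinates of absolute value $n^{O(1)}$.
\end{thm}

For the proof we first pass from {\sc 3Sat} to a problem about numbers.
We then build a chain from these numbers, show how a solution straightens
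the chain, and show that there is no other way to straighten it.

\paragraph{Stepping stones.}
An instance of {\sc Stepping Stones} consists of positive integers
$a_1,\ldots,a_m$, the {\em jumps}, and integers $0=z_0<z_1<\cdots<z_k=t$
with $k\ge1$, the {\em stones}. For $I\subseteq\{1,\ldots,m\}$ write
$a(I)=\sum_{i\in I}a_i$. The set $I$ is {\em safe} if $a(I)$ is a stone or
$a(I)\ge t$. A {\em route} is a sequence of safe sets that starts with
$\emptyset$, adds or removes one index at each step, and ends with a set
of sum at least $t$. A {\em forward} route never removes an index.

It is easier to design instances with vectors. A {\em vector instance} has
nonzero jumps $\alpha_1,\ldots,\alpha_m\in\mathbb{Z}_{\ge0}^D$ and a finite
set $Z\subset\mathbb{Z}_{\ge0}^D$ of stones, which contains $0$ and a {\em
goal} $\zeta^*$. Here a set is safe if its sum is in $Z$, and a route has
to end with a set of sum $\zeta^*$.

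\begin{lem}
\label{le:vector}
From a vector instance written in unary, one can compute in polynomial
time an instance of {\sc Stepping Stones} with $m+2$ jumps and $|Z|+2$
stones, all even and polynomially bounded, that has a route (resp., a
forward route) if and only if the vector instance has one.
\end{lem}

\begin{pf}
Let $\Delta$ be the set of nonzero vectors $\zeta+\delta-\zeta'$ with
$\zeta,\zeta'\in Z$ and $\delta\in\{0,\pm\alpha_1,\ldots,\pm\alpha_m\}$.
Choose $\mu_1,\ldots,\mu_D\in\{1,\ldots,|\Delta|+1\}$, in this order, so
that $\mu\cdot v\ne0$ for all $v\in\Delta$. This is possible because $v$
excludes at most one value, at its last nonzero coordinate. Replace each
jump and each stone by its inner product with $\mu$. Distinct stones stay
distinct, and a step from a stone lands on a given stone after the
replacement if and only if it did before.

Let $z^*=\mu\cdot\zeta^*$, and let $Q$ be the largest stone plus the
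largest jump plus one. Add the jumps $Q$ and $2Q$ and the stones $z^*+Q$
and $t=z^*+3Q$. Suppose that a route is at an old stone $z$ and has used
no new jump. A step with an old jump gives a sum below $Q$, so it must end
on an old stone. Adding $2Q$ gives a sum in $[2Q,3Q)$, which is not safe.
Adding $Q$ is safe only if $z=z^*$. Thus every route begins by reaching
$z^*$ with old jumps and old stones. Conversely, from $z^*$ the two new
jumps lead to $t$. Finally, double all numbers.
\end{pf}

\begin{lem}
\label{le:sat}
From a {\sc 3Sat} formula with $M$ clauses, one can compute in polynomial
time an instance of {\sc Stepping Stones} with $O(M)$ jumps and stones,
all even and of size $M^{O(1)}$, that has a forward route if and only if
the formula is satisfiable.
\end{lem}

\begin{pf}
We may assume that every variable occurs with both signs. Let $U$ be the
set of occurrences of literals. We form one {\em group} for each variable
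and one for each clause, and number the groups $1,\ldots,g$. Each group
consists of pairwise disjoint nonempty subsets of $U$, its {\em options}.
The two options of a variable are the set of its positive occurrences and
the set of its negative occurrences. The options of a clause are the
singletons of its occurrences. The formula is satisfiable if and only if
we can choose pairwise disjoint options, one from each group: a variable
chooses its false occurrences, and a clause chooses a true one.

Take unit vectors $e_u$ for $u\in U$ and further unit vectors
$e_1,\ldots,e_g$. Put $e(X)=\sum_{u\in X}e_u$ and
$\omega_j=j\,e(U)+e_1+\cdots+e_j$, so that $\omega_0=0$. The jumps are the
vectors $e_u$ and, for each option $X$ of each group $j$, the {\em
closing} jump
\[
\omega_j-\omega_{j-1}-e(X)=e(U\setminus X)+e_j .
\]
Fix an order on $U$. The stones are the goal $\omega_g$ and all vectors
$\omega_{j-1}+e(Y)$, where $Y$ is an initial segment of an option of group
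$j$. The segment may be empty or the whole option. There are $O(M)$ jumps
and stones.

Disjoint options give a forward route: for $j=1,\ldots,g$, add the jumps
$e_u$ of the chosen option in order, and then its closing jump.
Conversely, consider a forward route at the stone $\omega_{j-1}+e(Y)$. A
jump $e_u$ adds $u$ to $Y$. The coordinates $1,\ldots,g$ show that a
closing jump can only be that of an option $X$ of group $j$. It leads to
$\omega_j+e(Y)-e(X)$, which is a stone only if $X\subseteq Y$. As the
options of a group are disjoint and nonempty, this forces $X=Y$. So the
route visits $\omega_0,\ldots,\omega_g$, and between $\omega_{j-1}$ and
$\omega_j$ it adds the jumps $e_u$ of an option of group $j$. No jump is
added twice, so these options are disjoint. Now apply
Lemma~\ref{le:vector}.
\end{pf}

\paragraph{The chain.}
Fix an instance of {\sc Stepping Stones} in which all numbers are even,
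and put
\[
A=\sum_{i=1}^m a_i,\quad s=A+t+5,\quad w=(m+1)s,\quad h=w+A+2,\quad
L=1000h^2 .
\]
Each of $t$, $w$, and $A+2$ is less than $h$, and $20h<L/1000$. From
$\sqrt{X^2+Y^2}\le X+Y^2/(2X)$ we get
\begin{equation}
\label{eq:flat}
X\le\sqrt{X^2+Y^2}<X+1\qquad\text{for }X\ge L/2\text{ and }|Y|\le20h .
\end{equation}

The chain $P$ is shown in Figure~\ref{fi:chain}. It starts with the
vertices
\[
b_0=(-h,-4h),\qquad c_1=(-h,2L),\qquad c_2=(L+1,2L).
\]
Next come the two vertices
\[
(L+1-z_j,\,-z_j-1),\qquad (L+1-z_{j+1},\,-z_j-1)
\]
for each of $j=0,\ldots,k-1$, and then
\[
\begin{array}{lll}
c_3=(L+1-t,-20h), & c_4=(L+2,-20h), & c_5=(L+2,2L+1),\\[2pt]
c_6=(-h-1,2L+1),  & c_7=(-h-1,-5h), & c_8=(w,-5h),\\[2pt]
c_9=(w,-A-2).
\end{array}
\]
The edges $b_0c_1$ and $c_6c_7$ are the inner and outer {\em left walls},
$c_1c_2$ and $c_5c_6$ are the inner and outer {\em ceilings}, and $c_4c_5$
is the {\em right wall}. The edge $c_7c_8$ is the {\em foot}; its length
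is at most $2h$. The edge $c_8c_9$ is the {\em post}; its length is
between $4h$ and $5h$. The subchain from $c_2$ to $c_3$ is the {\em rack},
and the subchain from $c_2$ to $c_5$ is the {\em right side}. All joints
from $c_1$ to $c_6$, including those of the rack, are {\em frame joints}.

At $c_9$ begins the {\em staircase}. For $i=1,\ldots,m$ it has a {\em
spacer} of length $s$ pointing west, followed by a {\em riser}
$r_i\ell_i$ of length $a_i$ pointing north. It ends with one more spacer
and a {\em heel} $r_{m+1}q$ of length $2$ pointing north. The staircase
has total length $h$ and ends at $q=(0,0)$. The last edge of $P$ is the
{\em needle}, which has length $L$ and points east from its {\em base} $q$
to its {\em tip}. The joints $c_3,\ldots,c_9$ and $\ell_i$ are left, and
the joints $c_1,c_2,r_i$, and $q$ are right. The chain is strongly simple
and has $n=2k+2m+11$ joints.

\begin{figure}[htbp]
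\begin{center}
\setlength{\unitlength}{0.95mm}
\begin{picture}(122,84)(-3,-3)
\put(8,18){\line(0,1){54}}
\put(8,72){\line(1,0){100}}
\put(108,72){\line(0,-1){29}}
\put(108,43){\line(-1,0){6}}
\put(102,43){\line(0,-1){6}}
\put(102,37){\line(-1,0){4}}
\put(98,37){\line(0,-1){4}}
\put(98,33){\line(-1,0){5}}
\put(93,33){\line(0,-1){31}}
\put(93,2){\line(1,0){19}}
\put(112,2){\line(0,1){74}}
\put(112,76){\line(-1,0){108}}
\put(4,76){\line(0,-1){64}}
\put(4,12){\line(1,0){54}}
\put(58,12){\line(0,1){18}}
\thicklines
\put(58,30){\line(-1,0){11}}
\put(47,30){\line(0,1){6}}
\put(47,36){\line(-1,0){11}}
\put(36,36){\line(0,1){5}}
\put(36,41){\line(-1,0){11}}
\put(25,41){\line(0,1){4}}
\put(25,45){\vector(1,0){81}}
\put(8,18){\circle*{1.2}}
\put(10,17){\small$b_0$}
\put(9,68){\small$c_1$}
\put(103,68){\small$c_2$}
\put(88,0){\small$c_3$}
\put(113,0){\small$c_4$}
\put(113,77){\small$c_5$}
\put(-1,77){\small$c_6$}
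\put(-1,9){\small$c_7$}
\put(59,9){\small$c_8$}
\put(59,30){\small$c_9$}
\put(43,27){\small$r_1$}
\put(48,36){\small$\ell_1$}
\put(17,37.5){\small$r_{m+1}$}
\put(22,46){\small$q$}
\put(60,47){\small needle}
\put(60,20){\small post}
\put(27,8){\small foot}
\put(87,36){\small rack}
\end{picture}
\caption{The chain $P$ (schematic, not to scale). Flattening a riser of
length $a_i$ moves the needle by $(-a_i,-a_i)$. The notches of the rack
correspond to the stones below $t$.}
\label{fi:chain}
\end{center}
\end{figure}

Let $P_I$ be the chain obtained from $P$ by making $r_i$ and $\ell_i$
straight for all $i\in I$. These risers then point west, and all other
edges keep their directions. With $d=a(I)$, the needle of $P_I$ runs from
$(-d,-d)$ to $(L-d,-d)$. The idea is that the needle can swing to the
north and back, making one jump each time, and that the rack lets it come
back only at a stone. When $d$ reaches $t$, the needle can pass the rack
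and swing to the south. This releases the frame.

\paragraph{From a route to a bend sequence.}

\begin{lem}
\label{le:step}
If $i\notin I$ and both $I$ and $I\cup\{i\}$ are safe, then straightening
first $r_i$ and then $\ell_i$ is feasible and takes $P_I$ to
$P_{I\cup\{i\}}$.
\end{lem}

\begin{pf}
The first bend is a counterclockwise quarter turn of $P_I$ at $r_i$. The
second, run backwards, is a counterclockwise quarter turn of
$P_{I\cup\{i\}}$ at $\ell_i$. In both cases we turn a chain $P_J$, with $J$
safe, at a staircase joint $p$ whose incoming edge points west. Let
$d=a(J)$. We show that the moving tail meets the head only in $p$.

Seen from $p$, the tail starts at polar angles in $(0,\pi]$, so it stays
at angles in $(0,3\pi/2]$. The post and the part of the staircase before
$p$ lie at angles in $(-\pi/2,0]$ and are not hit.

The staircase stays within distance $h$ of $c_9$, and the direction of the
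needle stays between east and north. So the tail stays in the region
$x>-h$, $-2h<y<2L$, and it misses the foot, the left walls, and the
ceilings.

It remains to consider the right side. It lies in $x\ge L+1-t$, which only
the needle can reach. Since $J$ is safe, each of its points satisfies
\[
x\ge L-d+1\qquad\text{or}\qquad y\le -d-1 .
\]
Indeed, if $d\ge t$, the first inequality always holds. If $d=z_j<t$, the
first holds on the right wall and on the rack up to the vertex
$(L+1-z_j,-z_j-1)$, and the second holds on the rest. The point of the
tail farthest from $p$ is the tip. By (\ref{eq:flat}) its distance from
$p$ is less than $L-d-p_x+1$, so the tail stays in $x<L-d+1$. Moreover, if
a point of the needle is to the right of $p$ at some moment, then its
polar angle has so far increased within $(0,\pi/2)$. It has therefore
moved upwards and satisfies $y\ge-d$. So the right side is not hit.
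\end{pf}

\begin{lem}
\label{le:release}
If $a(I)\ge t$, then $P_I$ can be straightened by feasible complete bends.
\end{lem}

\begin{pf}
All supersets of $I$ are safe. By Lemma~\ref{le:step} we may therefore
assume that $I=\{1,\ldots,m\}$. Note that $A\ge t$.

We first straighten $c_9$, $c_8$, and $c_7$, in this order. Each of these
turns is clockwise. At each pivot $p$, the tail consists of a straight arm
of some length $\lambda$ with $w+A\le\lambda\le8h$, the heel, and the
needle, which runs back parallel to the arm. By (\ref{eq:flat}), all of the
tail is at distance less than $L-\lambda+1$ from $p$. As $p_x\le w$ and
$p_y<0$, the tail stays in the region $x<L+1-A$, $y<L$. It thus misses the
right side and the ceilings. The rest of the head is missed for the
following reasons.
\begin{itemize}
\item At $c_9$ the tail sweeps polar angles in $(-\pi/2,\pi]$, while the
post and the foot lie in $(-\pi,-\pi/2]$. The arm and the heel stay within
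distance $h$ of $c_9$, and the needle points between east and south. So
the tail stays in $x>-h$ and misses the left walls.
\item At $c_8$ the tail sweeps angles in $(-\pi,\pi/2]$, while the foot
and the left walls lie in $(\pi/2,\pi]$.
\item At $c_7$ the tail sweeps angles in $(-3\pi/2,0]$, while the left
walls lie in $(0,\pi/2]$.
\end{itemize}

The arm now extends the outer left wall to the south, the heel points
west, and the needle points north along the line $x=-h-3$. We continue
with the bends in the following table, from top to bottom. Only relative
motion matters, so in the last two rows we let the head move. Directions
are seen from the pivot.
\begin{center}
\begin{tabular}{llll}
joint & moving part & motion & half-plane\\ \hline
$q$       & tail & north to west & $x\le-h-3$\\
$r_{m+1}$ & tail & west to south & $x\le-h-1$\\
$c_6$     & tail & south to west & $x\le-h-1$\\
$c_5$     & tail & west to north & $y\ge2L+1$\\
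$c_4$     & tail & north to east & $x\ge L+2$\\
$c_3$     & tail & east to south & $y\le-20h$\\
$c_1$     & head & south to west & $x\le-h$\\
$c_2$     & head & west to north & $y\ge2L$
\end{tabular}
\end{center}
In each row the moving part is a single segment that stays in the stated
half-plane. The other part meets this half-plane only in the pivot, except
in the second row. There it also contains a vertical segment above the
pivot, which is not swept. Hence all these bends are feasible.

Now every edge points south or west, and only joints of the rack are still
bent. We straighten them in their order along the chain, moving the head.
Each time the head is a segment that sweeps the northeast quadrant of the
pivot, while the tail lies in the southwest quadrant.
\end{pf}

\paragraph{From a bend sequence to a route.}
We prove the converse for arbitrary quarter turns, since this will be
needed in Section~\ref{sec:repeated}.

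\begin{lem}
\label{le:frame}
As long as the subchain from $b_0$ to $c_9$ is in its original position,
no quarter turn at a frame joint is feasible.
\end{lem}

\begin{pf}
The only quarter turn at a frame joint $p$ is the one that straightens it.

Let $p$ be $c_1$ or $c_2$, and regard the head as moving. Straightening
$c_1$ leaves the inner left wall extending west from $c_1$, across the
outer left wall. Straightening $c_2$ leaves the inner ceiling extending
north from $c_2$, across the outer ceiling.

Let $p$ lie strictly between $c_2$ and $c_5$ on the chain. Each coordinate
of $p$ differs from that of $(L,0)$ by less than $L/1000$. If $p$ is left,
consider the circle of radius $2L$ about $p$. In the open northwest
quadrant of $p$ it meets the outer left wall in a point $u$ and the inner
left wall in a point $v$, both at heights between $1.7L$ and $1.8L$.
Clockwise motion in this quadrant increases $x$, so it carries $u$ to $v$.
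If $p$ is right, consider the circle of radius $2.1L$. In the same
quadrant it meets the outer ceiling in a point $u$ and the inner ceiling
in a point $v$, both with $0.3L<x<0.4L$. Counterclockwise motion in this
quadrant decreases $y$, so it carries $u$ to $v$. In both cases
Observation~\ref{ob:circle} applies.

Finally, let $p$ be $c_5$ or $c_6$, so that the turn is clockwise. The
point $u=(w,-2h)$ is interior to the post. We have $|c_1-p|<2L<|u-p|$. We
also have $|u-p|<|b_0-p|$. For $p=c_5$ this holds coordinate by
coordinate, and for $p=c_6$ inequality (\ref{eq:flat}) gives
$|u-p|<2L+2h+2<|b_0-p|$. So some interior point $v$ of the inner left wall
has $|v-p|=|u-p|$. The points $u$ and $v$ lie in the same open quadrant
below $p$, and $v$ is to the left of $u$. Clockwise motion below $p$
decreases $x$, so Observation~\ref{ob:circle} applies again.
\end{pf}

\begin{lem}
\label{le:forced}
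Let $I$ be safe with $a(I)<t$. Any two consecutive feasible quarter turns
starting from $P_I$ lead to a chain $P_J$, where $J$ is safe and differs
from $I$ in at most one index. If both turns are complete bends, then $J$
is obtained from $I$ by adding an index.
\end{lem}

\begin{pf}
Let $d=a(I)$. All numbers are even, so $d\le t-2$. For $j=1,\ldots,k$, let
$V_j$ be the vertical edge of the rack on the line $x=L+1-z_j$. Its upper
end has height $-z_{j-1}-1$. Its lower end has height $-z_j-1$ if $j<k$,
and $-20h$ if $j=k$.

\smallskip
{\em The first turn is counterclockwise.} By Lemma~\ref{le:frame}, its
pivot $p$ is $c_7$ or a later joint. Like the base of the needle, $p$ then
lies in $[-2h,h]\times[-5h,0]$. The point $v=(L+1-t,-t)$ is interior to
$V_k$, and (\ref{eq:flat}) gives
\[
L/2\le|v-p|<L+2-t-p_x\le L-d-p_x .
\]
So $v$ is farther from $p$ than the base and closer than the tip. Hence
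some interior point $u$ of the needle has $|u-p|=|v-p|$. Seen from $p$,
both $u$ and $v$ have polar angles in $(-\pi/4,\pi/4)$, and $u$ is higher
than $v$. By Observation~\ref{ob:circle}, a clockwise turn is infeasible.

As $c_7$, $c_8$, and $c_9$ are left joints, the first pivot comes after
$c_9$. After the first turn the needle points north, and
Lemma~\ref{le:frame} still applies.

\smallskip
{\em The second turn is clockwise.} Otherwise its pivot also comes after
$c_9$, and the needle ends up pointing west. Its base is within distance
$h$ of $c_9$, so it satisfies $-h<x<2h$ and $-2h<y<h$. The needle then
crosses the inner left wall.

\smallskip
{\em Afterwards $c_9$ is in place and all spacers point west.} After the
two turns the needle points east again. Let $(x,y)$ be its base. The chain
up to $c_7$ has not moved, and the base is within distance $8h$ of $c_7$.
Thus $x\le7h$ and $-13h\le y\le3h$. If $x\ge3$, the needle crosses the
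right wall. So $x<3$.

If the second pivot were $c_7$ or $c_8$, the post would now point east,
which would give $x\ge(-h-1)+4h-h\ge3$. So $c_9$ has not moved. If some
spacer did not point west, the staircase edges pointing west would have
total length at most $ms+A+2$. This would give
$x\ge w-ms-A-2=t+3$, which is again impossible.

\smallskip
{\em The result is $P_J$ with $J$ safe.} If the two pivots are the same
joint, we are back at $P_I$. Otherwise exactly the edges between the two
pivots have changed direction. They belong to the staircase and include no
spacer, so there is just one such edge. It is not the heel, since both ends
of the heel are right joints in $P_I$ and allow no clockwise turn. So it
is a riser $r_i\ell_i$. If $i\notin I$, both of its joints have become
straight, and the result is $P_{I\cup\{i\}}$. If $i\in I$, then either the
riser now points north and the result is $P_{I\setminus\{i\}}$, or it
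points south and $(x,y)=(-d+a_i,-d-a_i)$.

We must exclude the last case, and also the case of a chain $P_J$ with $J$
not safe. In both, $-y$ is positive and even. Let $j$ be the least index
with $z_j\ge-y$, or $j=k$ if there is none. The horizontal line through the
needle meets the interior of $V_j$. If the riser points south, then
$z_j>d$ and $x>-d$. If $J$ is not safe, then $z_j>a(J)$ and $x=-a(J)$. By
evenness, $x\ge2-z_j$ in both cases. So the tip lies to the right of
$V_j$, and the needle crosses $V_j$, a contradiction.

The last assertion of the lemma holds because two complete bends increase
the number of straight joints by two.
\end{pf}

\begin{lem}
\label{le:equiv}
The chain $P$ can be straightened by feasible quarter turns if and only if
the instance has a route. It can be straightened by feasible complete
bends if and only if the instance has a forward route. If there is no
forward route, every sequence of feasible complete bends has length at
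most $2m+1$.
\end{lem}

\begin{pf}
Given a route, carry out each addition by Lemma~\ref{le:step} and each
removal by the reverse motion. Then apply Lemma~\ref{le:release}. For a
forward route this uses only complete bends.

Conversely, consider a sequence of feasible quarter turns starting from
$P=P_\emptyset$. By Lemma~\ref{le:forced}, after every second turn the
chain is $P_I$ for a safe set $I$, until such a set has $a(I)\ge t$. Up to
then no frame joint is changed. So a sequence that straightens $P$ reaches
a set with $a(I)\ge t$, and the sets that it visits form a route once
immediate repetitions are dropped. If all turns are complete bends, each
pair of turns adds an index. The route is then a forward one, and a
sequence that never reaches $a(I)\ge t$ has at most $2m+1$ bends.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{th:complete}]
Membership in NP was noted in Section~2. Given a formula with $M$ clauses,
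build $P$ from the instance of Lemma~\ref{le:sat}. This takes polynomial
time, and $P$ has $\Theta(M)$ joints and integer coordinates of absolute
value at most $2L+1=M^{O(1)}$. By Lemma~\ref{le:equiv}, $P$ can be
straightened by complete bends if and only if the formula is satisfiable.
\end{pf}

As observed in~\cite{afm}, hardness passes from wires to sheets. A bend of
the surface $P\times[0,1]$ acts on every cross-section as the
corresponding bend of $P$. This gives the following.

\begin{cor}
\label{cor:sheet}
{\sc Sheet Metal Bend Sequencing} is strongly NP-complete for rectangular
sheets with right-angle bends along lines parallel to one side.
\end{cor}

The construction also shows that it is hard to find even a short partial
solution.

\begin{cor}
\label{cor:gap}
Fix $0<\varepsilon<1$. For chains as in Theorem~\ref{th:complete}, it is
NP-hard to distinguish those that can be straightened by feasible complete
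bends from those in which every sequence of feasible complete bends has
length less than $n^{\varepsilon}$.
\end{cor}

\begin{pf}
Take the instance of Lemma~\ref{le:sat}, with $m$ jumps, and let
$K=(2m+1)^{\lceil1/\varepsilon\rceil}$. Multiply all numbers by $K+1$ and
add the stones $2,4,\ldots,2K$. Every sum of jumps is now a multiple of
$2K+2$, so the safe sets have not changed. The resulting chain has $n>K$
joints, whence $2m+1<n^{\varepsilon}$. Apply Lemma~\ref{le:equiv}.
\end{pf}

\subsection{Repeated Bends}
\label{sec:repeated}

We now allow the machine to return to a joint as often as it likes. If it
can stop at any angle, every strongly simple chain can be
straightened~\cite[Theorem~3.2]{afm}. A machine that can stop only at
multiples of a right angle is in a very different position.

\begin{thm}
\label{th:pspace}
{\sc Quarter-Turn Straightening} is PSPACE-complete, even for strongly
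simple rectilinear chains with $n$ joints and integer coordinates of
absolute value $n^{O(1)}$.
\end{thm}

\begin{pf}
Membership was noted in Section~2. By Lemmas~\ref{le:vector}
and~\ref{le:equiv}, it suffices to show that it is PSPACE-hard to decide
whether a vector instance with entries in $\{0,1\}$ has a route.

We use the following result of Hearn and Demaine~\cite{hd}. Consider a
3-regular multigraph with edge weights in $\{1,2\}$, and call an
orientation {\em legal} if every vertex has incoming weight at least $2$.
Given a legal orientation and an edge $x^*$, it is PSPACE-complete to
decide whether $x^*$ can be reversed by a sequence of single-edge
reversals through legal orientations.

Number the edges $1,\ldots,N$, and describe an orientation by
$\xi\in\{0,1\}^N$, with the given one being $(1,\ldots,1)$. A {\em rule}
$\rho$ consists of an edge $x$ and directions $\beta_1,\ldots,\beta_\nu$
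for the other edges $y_1,\ldots,y_\nu$ that share a vertex with $x$, such
that the endpoints of $x$ have incoming weight at least $2$ for both
directions of $x$. Since $\nu\le4$, there are at most $16N$ rules. An edge
can be reversed in a legal orientation exactly when the orientation agrees
with one of the rules for that edge.

We use two unit vectors $f_x,f'_x$ for each edge $x$, and further unit
vectors called {\em markers}: $e_0$, $e_*$, and one $e_\rho$ for each
rule. The jumps are the markers and the vectors $f_x$, $f'_x$, and
$f_x+f'_x$. Put
\[
\tau_x(1)=f_x+f'_x,\qquad \tau_x(0)=f_x,\qquad
\omega=e_0+\sum_{x=1}^N(f_x+f'_x).
\]
An orientation $\xi$ is represented by the set $I_\xi$ of jumps that
contains $e_0$, the single jump $f_x+f'_x$ whenever $\xi_x=1$, and the two
jumps $f_x,f'_x$ whenever $\xi_x=0$. Every $I_\xi$ has sum $\omega$, and
$\tau_x(\beta)\in I_\xi$ if and only if $\xi_x=\beta$. The stones are
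$\omega$ and the vectors in the following {\em branches}.
\begin{description}
\item[(a)] The start branch consists of $\sum_{x\le j}\tau_x(1)$ for
$j=0,\ldots,N$.
\item[(b)] The branch of a rule $\rho$ for the edge $x$ consists of
\[
\eta_j=\omega+e_\rho-\sum_{i\le j}\tau_{y_i}(\beta_i)\qquad
(j=0,\ldots,\nu),
\]
together with $\eta_\nu-f_x$ and $\eta_\nu-f_x-f'_x$.
\item[(c)] The goal branch consists of $\omega+e_*$ and the goal
$\omega+e_*-f_{x^*}$.
\end{description}

Join two stones by a {\em link} if they differ by a jump, and label the
link with that jump. Stones in different branches differ in two marker
coordinates, so they are not linked. A jump that is not a marker involves
only one edge of the multigraph. It follows that the start branch and the
goal branch are paths attached to $\omega$ at one end. The branch of
$\rho$ is the path $\omega,\eta_0,\ldots,\eta_\nu$ with a triangle at
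$\eta_\nu$, whose labels are $f_x$, $f'_x$, and $f_x+f'_x$. There are no
other links, and the labels within a branch are distinct. A route follows
a walk in this graph, and each step adds or removes the label of its link.

Suppose that $x^*$ can be reversed. The start branch leads to
$I_{(1,\ldots,1)}$. To reverse an edge according to a rule $\rho$, walk out
along the branch of $\rho$, go once around the triangle, and walk back. In
one direction the triangle replaces $f_x+f'_x$ by $f_x$ and $f'_x$, and in
the other direction it does the opposite. Once $\xi_{x^*}=0$, the goal
branch can be followed to its end.

Conversely, consider a route. Its set at the first visit to $\omega$ is
$I_{(1,\ldots,1)}$. Suppose that its set at some visit to $\omega$ is
$I_\xi$, with $\xi$ legal. Until the next visit the walk stays in one
branch. It uses each link outside the triangle an even number of times,
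and it uses the three links of the triangle, if there is one, with equal
parity. So it returns either with $I_\xi$, or from the branch of a rule
$\rho$ with $I_{\xi'}$, where $\xi'$ is $\xi$ with the edge of $\rho$
reversed. In the second case the walk has reached the triangle. At its
first use of the link from $\eta_{i-1}$ to $\eta_i$ it removed
$\tau_{y_i}(\beta_i)$, so this jump belongs to $I_\xi$. Hence $\xi$ agrees
with $\rho$, and $\xi'$ is legal. By induction, the set at the last visit
to $\omega$ is $I_\xi$ for an orientation $\xi$ that is reachable through
legal orientations. To get to the goal, the route must then remove
$f_{x^*}$, so $\xi_{x^*}=0$.
\end{pf}

The motions in Lemmas~\ref{le:step} and~\ref{le:release} move each joint
only between its original angle and the straight position. Thus the proof
also covers a machine that can only make complete bends and undo them.

\begin{cor}
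Theorem~\ref{th:pspace} remains true if the only operations allowed are
complete bends and their reversals.
\end{cor}

\section{Algorithms}

After a sequence of complete bends, the shape of the chain depends only on
the set of joints that have been straightened. The standard dynamic
program for sequencing problems~\cite{hk} therefore applies. Since our
reduction uses only a linear number of joints, it shows that little more
can be expected, even for short wires. We use the Exponential Time
Hypothesis (ETH) through the following consequence, due to Impagliazzo,
Paturi, and Zane~\cite{ipz}: {\sc 3Sat} with $M$ clauses cannot be decided
in time $2^{o(M)}$.

\begin{thm}
\label{th:eth}
For rectilinear chains with $n$ joints, integer edge lengths, and total
length $\Lambda$, {\sc Wire Bend Sequencing} can be solved in time
$2^n(n\log\Lambda)^{O(1)}$. Under ETH, it cannot be solved in time
$2^{o(n)}\Lambda^{O(1)}$.
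\end{thm}

\begin{pf}
Form a directed graph on the sets $S$ of joints. It has an arc from $S$ to
$S\cup\{p\}$ if the complete bend at $p$ is feasible when exactly the
joints in $S$ are straight. Each of the at most $n2^n$ arcs is tested in
polynomial time, and we search for a path from the empty set to the full
set. For the lower bound, recall that a formula with $M$ clauses yields a
chain with $n=O(M)$ and $\Lambda=M^{O(1)}$.
\end{pf}

\section{Conclusion}

Bend sequencing is hard even when all lengths are small integers. Our
construction leaves three questions unanswered.

\begin{description}
\item[(1)] The weak hardness result of~\cite{afm} holds for bend sequences
made of four monotone passes along the wire. Our reduction does not bound
the number of passes. Is the problem strongly NP-hard for some fixed
number of passes?

\item[(2)] The needle must be a long edge without bends. Does the problem
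remain NP-hard if consecutive bends are at integer distances bounded by a
constant?

\item[(3)] If partial bends are allowed, a chain with $n$ bent joints can
be straightened in $n$ single-joint operations exactly when complete bends
suffice. By Theorem~\ref{th:complete}, minimizing the number of operations
is thus strongly NP-hard. How well can this number be approximated?
\end{description}

\end{document}
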